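# Conditional McKean–Vlasov SDEs with measurable drift: regularization by purely common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved that image dependent conditional McKean–Vlasov SDEs are well posed when the coefficients are continuous and monotone. We show that wherever the noise is non-degenerate, one may add a drift that is only bounded and measurable in the state, provided it is Wasserstein-Lipschitz in the measure. No individual noise is needed, and the diffusion coefficient may depend on both the state and the conditional law. The Lipschitz condition in the measure cannot be replaced by any Hölder condition. The method also answers a question of Cardaliaguet and Jourdain on strong solutions, in the case without individual noise.

## 1. Introduction

### 1.1 The equations

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with $\|\mu\|_2=(\int|x|^2d\mu)^{1/2}<\infty$, with Wasserstein distance $\mathcal W_2$. A filtered space $(\Omega^0,(\mathcal F^0_t),\mathbb P^0)$ carries a *common* Brownian motion $W^0$. A second one, $(\Omega^1,(\mathcal F^1_t),\mathbb P^1)$, carries an *individual* Brownian motion $W^1$, which may be absent. Both satisfy the usual conditions. We work on their product, with the augmented filtration $(\mathcal F_t)$ and the $m$-dimensional Brownian motion $W=(W^0,W^1)$.

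For $\mu\in\mathcal P_2$ consider
$$
dX^x_t=b(t,X^x_t,\Lambda_t)\,dt+\sigma(t,X^x_t,\Lambda_t)\,dW_t,\quad X_0^x=x,\qquad \Lambda_t=\int\mathbb P^1(X_t^x\in\cdot)\,\mu(dx).\tag{1.1}
$$
A solution is a family $(X^x)_{x\in\mathbb R^d}$ of continuous adapted processes satisfying (1.1), jointly measurable in $(x,\omega)$, for which $\Lambda$ is a continuous $(\mathcal F_t^0)$-adapted process in $\mathcal P_2$. If $\Omega^1$ is a point, then $\Lambda_t=\mu\circ(X_t^{\cdot})^{-1}$ and (1.1) is the image dependent SDE of [W].

We also consider, for $\xi\in L^2(\mathcal F_0^1)$, the conditional McKean–Vlasov equation
$$
dX_t=b(t,X_t,\Lambda_t)\,dt+\sigma(t,X_t,\Lambda_t)\,dW_t,\quad X_0=\xi,\qquad\Lambda_t=\mathbb P^1(X_t\in\cdot),\tag{1.2}
$$
with the same requirement on $\Lambda$. We write $a=\sigma\sigma^*$.

### 1.2 Previous results

* **Monotone coefficients.** The Lipschitz case is classical [D, CD]. Wang [W, Theorem 2.1] proved well-posedness of the image dependent SDE for continuous monotone coefficients of linear growth, with Lipschitz stability and the diffusion property. Kumar, Neelima, Reisinger and Stockinger [KNRS, Theorem 2.1] allow superlinear growth in (1.2). They still require monotonicity and continuity in $x$.
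* **Individual noise.** Without common noise, $\Lambda$ is deterministic and singular drifts can be treated [HW, RZ]. With common noise, Hammersley, Šiška and Szpruch [HSS] prove weak uniqueness for drifts that are Lipschitz in total variation. They require a non-degenerate *individual* noise and diffusion coefficients independent of the law.
* **Interaction through the mean.** Cardaliaguet and Jourdain [CJ] prove weak well-posedness for additive noise and a bounded measurable drift $b(X_t,\mathbb E[X_t|W^0])$. Without individual noise they require $b$ to be Lipschitz in $X_t$. They ask whether the solutions are strong.
* **Random coefficients.** Zhao [Zh, Theorem 1.1] solves non-degenerate SDEs with given random coefficients. The drift, and the Malliavin derivatives of the coefficients, must be Hölder in $x$.

I know of no earlier uniqueness theorem for (1.1) or (1.2) with only common noise and a general drift that is merely measurable, or merely Hölder, in $x$. The obstacle is that $b(t,\cdot,\Lambda_t)$ is a random field correlated with the noise. For such fields the Zvonkin–Veretennikov theorem [Zv, V] fails, as the drift $\sqrt{|x-W_t|}\wedge1$ shows [FGP, Zh].

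### 1.3 New results

For $S\subset\mathbb R^d$ put $S_r=\{x:\operatorname{dist}(x,S)<r\}$.

**Hypothesis (H).** The coefficients are measurable and $b=b_1+b_0$. There are $K\ge1$, $\rho\in(0,\frac12]$ and a Borel set $S\subset\mathbb R^d$ such that the following hold.

**(H1)** $b_1$ is continuous in $(x,\mu)$, and
$$
\begin{aligned}
\langle b_1(t,x,\mu)-b_1(t,y,\nu),x-y\rangle&\le K\big(|x-y|^2+\mathcal W_2(\mu,\nu)^2\big),\\
\|\sigma(t,x,\mu)-\sigma(t,y,\nu)\|&\le K\big(|x-y|+\mathcal W_2(\mu,\nu)\big),\\
|b_1(t,x,\mu)|+\|\sigma(t,x,\mu)\|&\le K\big(1+\operatorname{dist}(x,S\cup\{0\})+\|\mu\|_2\big).
\end{aligned}
$$

**(H2)** $b_0(t,x,\mu)=0$ for $x\notin S$, and
$$
|b_0(t,x,\mu)|\le K(1+\|\mu\|_2),\qquad|b_0(t,x,\mu)-b_0(t,x,\nu)|\le K\mathcal W_2(\mu,\nu).
$$

**(H3)** On $S_{4\rho}\times\mathcal P_2$ we have $a\ge K^{-1}I$, and $b_1$ is $K$-Lipschitz in $(x,\mu)$.

We allow $b_1$ and $\sigma$ to be random and $(\mathcal F^0_t)$-progressive, provided $\sigma(t,x,\mu)$ is non-random for $x\in S_{4\rho}$. The function $b_0$ is non-random.

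No regularity of $b_0$ in $x$ is assumed. For $S=\emptyset$, (H) is assumption (A) of [W]; the time-dependent constant $K(t)$ allowed there is removed by the time change $ds=(1+K(t))dt$.

**Theorem 1.1.** *Assume (H).*

1. *For every $\mu\in\mathcal P_2$, (1.1) has a unique solution $(X^{x,\mu},\Lambda^\mu)$. It has a version continuous in $(t,x)$, and for $p\ge2$,*
$$\mathbb E\sup_{t\le T}\big(|X_t^{x,\mu}|^p+\|\Lambda^\mu_t\|_2^p\big)\le C_{p,T}(1+|x|^p+\|\mu\|_2^p).\tag{1.3}$$
2. *For all $T,N>0$ there is $\alpha\in(0,1]$ with the following property. Let $\|\mu\|_2,\|\nu\|_2<N$, let $\tau$ be the first time that $\|\Lambda^\mu_t\|_2\vee\|\Lambda^\nu_t\|_2\ge N$, and let $\delta=|x-y|+\mathcal W_2(\mu,\nu)\le1$. Then for all $p\ge2$,*
$$\mathbb E\sup_{t\le T\wedge\tau}\big(|X^{x,\mu}_t-X^{y,\nu}_t|^p+\mathcal W_2(\Lambda_t^\mu,\Lambda_t^\nu)^p\big)\le C_{p,T,N}\,\delta^{\alpha p}.$$
3. *Equation (1.2) has a unique solution, namely $X^{\xi,\mu}$, where $\mu$ is the law of $\xi$.*
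4. *Suppose the coefficients are non-random and $\Omega^1$ is a point. Then $\Lambda$ and $(X^x,\Lambda)$ are continuous strong Markov processes. If $f$ has bounded, jointly continuous Lions derivatives $Df,\nabla Df,D^2f$, then $f(\Lambda_t)-\int_0^t\mathscr A_rf(\Lambda_r)dr$ is a martingale, where*
$$
\begin{aligned}
\mathscr A_tf(\mu)={}&\tfrac12\iint\big\langle\sigma(t,y,\mu)\sigma(t,z,\mu)^*,D^2f(\mu)(y,z)\big\rangle\mu(dy)\mu(dz)\\
&+\int\Big(\tfrac12\big\langle a(t,y,\mu),\nabla Df(\mu)(y)\big\rangle+\big\langle b(t,y,\mu),Df(\mu)(y)\big\rangle\Big)\mu(dy).
\end{aligned}
$$

**Corollary 1.2.** *Let the coefficients be non-random and Borel. Let $\sigma$ be bounded and $K$-Lipschitz in $(x,\mu)$, with $a\ge K^{-1}I$. Suppose that $|b(t,0,\delta_0)|\le K$ and*
$$|b(t,x,\mu)-b(t,y,\mu)|\le K(1+|x-y|),\qquad|b(t,x,\mu)-b(t,x,\nu)|\le K\mathcal W_2(\mu,\nu).$$
*Then assertions 1–3 of Theorem 1.1 hold.*

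For example, in $d=1$ one may take $b(x,\mu)=-x+1_A(x)\int\sin(y-x)\mu(dy)$ for an arbitrary Borel set $A$.

The condition on the measure variable is close to optimal.

**Proposition 1.3.** *Let $f:[0,\infty)\to[0,\infty)$ be bounded, continuous, concave and nondecreasing, with $f(0)=0$ and $\int_0^1dr/f(r)<\infty$. Take $d=1$, $\sigma=1$ and no individual noise. There is a bounded drift, smooth in $x$ with bounded derivatives, such that $|b(x,\mu)-b(x,\nu)|\le Cf(\mathcal W_2(\mu,\nu))$ and (1.1) has two solutions with different laws for some $\mu$.*

This covers the moduli $r^\gamma$ with $\gamma<1$, and $r\log^{1+\epsilon}(1/r)$ near zero.

Finally, we answer the question of [CJ] in their case (A), where there is no individual noise.

**Theorem 1.4.** *Let $b:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ be bounded, Borel, and Lipschitz in its first variable uniformly in the second. Let $\sigma_0>0$, and let the law $\mu$ of $X_0$ have a finite first moment. For every weak solution, in the sense of [CJ, Definition 2.1], of*
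$$dX_t=b(X_t,M_t)\,dt+\sigma_0\,dW^0_t,\qquad M_t=\mathbb E[X_t\,|\,M],$$
*the process $M$ is adapted to the augmented filtration of $W^0$. Thus a strong solution exists, and it is unique.*

**Limits of the results.** The stability estimate is Hölder and localized, whereas for $S=\emptyset$ it is Lipschitz [W]. We do not cover the superlinear growth of [KNRS], the total variation condition of [HSS], or case (B) of [CJ].

**Method.** We construct an adapted Zvonkin transformation of finite variation in time. It is a Levi parametrix in which the contribution of the time lag $\ell$ uses $\Lambda$ frozen at a distance of order $\ell$ in the past. Since $\Lambda$ moves by about $\sqrt\ell$ in time $\ell$, the error is log-Lipschitz in $x$, which is just enough for uniqueness.

Shifting the conditioning into the past is reminiscent of shifted stochastic sewing [G]. The use of maximal functions follows [CDL, XZ]. The decaying Hölder exponent is familiar from Yudovich's flows of log-Lipschitz fields.

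## 2. A comparison estimate in a random environment

In this section $W$ is an $m$-dimensional Brownian motion on any filtered space satisfying the usual conditions. Fix $T>0$ and a complete separable metric space $(E,d_E)$ of diameter at most $K$. The coefficients are defined on $[0,T]\times\mathbb R^d\times E$. They satisfy (H) with $d_E$ in place of $\mathcal W_2$ and with the terms $\|\mu\|_2$ deleted. In particular, $b_1,\sigma,a$ are bounded and Lipschitz in $(x,e)$ on $S_{4\rho}\times E$. Constants depend only on $d,m,K,\rho,T$ and on indicated subscripts.

An *environment* is a continuous adapted $E$-valued process $\theta$. Let $\operatorname{osc}(\theta;I)$ be the diameter of $\theta(I)$. We call $\theta$ *regular* if
$$\mathbb E\big[\operatorname{osc}(\theta;[s,t])^4\,\big|\,\mathcal F_s\big]\le K(t-s)^2,\qquad 0\le s\le t\le T.\tag{2.1}$$
An *approximate solution* in $\theta$, up to a stopping time $\tau\le T$, is a continuous adapted process satisfying
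$$dX_t=(b(t,X_t,\theta_t)+h_t)\,dt+\sigma(t,X_t,\theta_t)\,dW_t\quad\text{on }[0,\tau],$$
where the *error* $h$ is progressive and $|h|\le K$ on $[0,\tau]$.

**Theorem 2.1.** *There is $c_0>0$ with the following property. Let $X,Y$ be approximate solutions up to $\tau$ in environments $\theta,\theta'$, with errors $h,h'$. Suppose $\theta$ is regular. For $w_0\ge1$ put $w_t=w_0^{\exp(-c_0t)}$. Then for every $p\ge2$,*
$$
\mathbb E\sup_{t\le\tau}w_t^p|X_t-Y_t|^p\le C_p\Big(1+w_0^p\,\mathbb E|X_0-Y_0|^p+\mathbb E\int_0^\tau w_t^p\big(d_E(\theta_t,\theta'_t)^p+|h_t|^p+|h'_t|^p\big)dt\Big).
$$

The constant does not depend on $w_0$, so uniqueness statements will follow by letting $w_0\to\infty$.

Put $[f]_q=\sup_z\|f\|_{L^q([0,T]\times B(z,1))}$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator in $x$ over radii at most $1$. We use three classical facts.

* **(K)** [K1, Chapter 2, §3]. Let $V$ be an Itô process in $\mathbb R^d$ with coefficients bounded by $K'$ and diffusion matrix at least $I/K'$. Then $\mathbb E\int_0^T|f(t,V_t)|dt\le C_{K'}\|f\|_{L^{d+1}}$.
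* **(L)** [K2]. Let $A(t,x)$ be measurable, symmetric, bounded, uniformly elliptic and uniformly Lipschitz in $x$. Let $1<q<\infty$. If $v\in W^{1,2}_q((0,T)\times\mathbb R^d)$ and $v(T)=0$, then $\|\nabla^2v\|_q\le C\|\partial_tv+A:\nabla^2v\|_q$. Here $C$ depends only on $d,q,T$ and the bounds on $A$.
* **(M)** See [CDL, Appendix A]. We have $[\mathcal Mf]_q\le C_q[f]_q$ for $q>1$. For $F\in C^1$ and $|x-y|\le\frac12$,
$$|F(x)-F(y)|\le C|x-y|\big(\mathcal M\nabla F(x)+\mathcal M\nabla F(y)\big).$$

### 2.1 Occupation estimates

**Lemma 2.2.** *Let $X$ be an approximate solution up to $\tau$, in any environment. For every $\mathcal F_s\otimes$Borel measurable $f\ge0$,*
$$\mathbb E\Big[\int_s^T1_{\{t<\tau,\ X_t\in S_{2\rho}\}}f(t,X_t)\,dt\,\Big|\,\mathcal F_s\Big]\le C[f]_{d+1}.$$

*Proof.* Let $\alpha$ be a stopping time. Apply (K) to the increments after $\alpha$, under $\mathbb P(\cdot|A)$ for $A\in\mathcal F_\alpha$, and to a countable dense set of continuous test functions. This shows that the conditional mean occupation measure given $\mathcal F_\alpha$ satisfies the bound (K) almost surely. So (K) holds conditionally on $\mathcal F_\alpha$, also for $\mathcal F_\alpha$-measurable $f$.

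Stop $X$ at $\tau$, put $\beta_0=s$, and define
$$\alpha_i=\inf\{t\ge\beta_{i-1}:X_t\in\overline{S_{2\rho}}\},\qquad\beta_i=\inf\{t\ge\alpha_i:|X_t-X_{\alpha_i}|\ge\rho\}.$$
On $[\alpha_i,\beta_i\wedge\tau]$ the process stays in a ball of radius $\rho$ inside $S_{4\rho}$. Continued afterwards by Brownian increments, it is a process as in (K). This interval therefore contributes at most $C[f]_{d+1}\mathbb P(\alpha_i<\tau|\mathcal F_s)$.

The coefficients are bounded on $S_{4\rho}$, so there is a constant $c>0$ with $\mathbb P(\beta_i-\alpha_i\le c|\mathcal F_{\alpha_i})\le\frac12$ on $\{\alpha_i<\infty\}$. Hence $\mathbb E[e^{-\alpha_{i+1}}|\mathcal F_s]\le(\frac{1+e^{-c}}2)^i$, and $\sum_i\mathbb P(\alpha_i<\tau|\mathcal F_s)\le C$. ∎

**Lemma 2.3.** *Let $E'$ be a complete separable metric space. Let $f_n(t,x,e)$, $e\in E'$, be Borel, uniformly bounded, uniformly Lipschitz in $e$, and zero for $x\notin S_{2\rho}$. Suppose $f_n(\cdot,\cdot,e)\to0$ in $L^1_{\rm loc}([0,T]\times\mathbb R^d)$ for every $e$. Then*
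$$\mathbb E\int_0^\tau|f_n(t,X_t,\vartheta_t)|\,dt\to0.$$
*The convergence is uniform over any collection of approximate solutions $X$ up to $\tau$ and measurable $E'$-valued processes $\vartheta$ for which the laws of $(X_{t\wedge\tau},\vartheta_{t\wedge\tau})$, $t\le T$, form a tight set.*

*Proof.* Given $\delta>0$, choose a ball $B$ and a compact set $\mathcal K\subset E'$ such that all these laws give $B\times\mathcal K$ mass at least $1-\delta$. Let $e_1,\dots,e_k$ be a $\delta$-net of $\mathcal K$. By Lemma 2.2 the expectation is at most $O(\delta)+C\sum_i[1_Bf_n(\cdot,\cdot,e_i)]_{d+1}$. The sum tends to zero. ∎

### 2.2 Oscillations of a regular environment

Paths are extended to negative times by their initial value. Put $o_t(\ell)=\operatorname{osc}(\theta;[t-\ell,t])$.

**Lemma 2.4.** *If $\theta$ is regular, there is a progressive process $Q\ge1$ such that, for $s<t$ and $\delta>0$,*
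$$\mathbb E[Q_t|\mathcal F_s]\le C(t-s)^{-1/2},\tag{2.2}$$
$$\int_0^T\min(\ell^{-1/2},\delta\ell^{-1})\big(1+\ell^{-1/2}o_t(\ell)\big)d\ell\le C\delta\big(\log^+(1/\delta)+Q_t\big),\tag{2.3}$$
$$\int_0^To_t(\ell)\,\frac{d\ell}\ell\le CQ_t^{1/2}.\tag{2.4}$$

*Proof.* Let $\ell_j=T2^{-j}$ and $\xi_j=2^{j/2}\operatorname{osc}(\theta;[t-\ell_j,t-\ell_{j+1}])$. By (2.1), $\mathbb E[\xi_j^4|\mathcal F_{t-\ell_j}]\le c^4:=KT^2$ whenever $\ell_j\le t$. Define
$$Q_t=1+\sup_{n\ge0}\sum_{0\le j<n}(\xi_j-c-1).$$

Let $j_0$ be the least index with $\ell_{j_0}\le t-s$. Since $E$ is bounded, $\sum_{j<j_0}\xi_j\le C(t-s)^{-1/2}$. The sums
$$M_n=\sum_{j_0\le j<j_0+n}\big(\xi_j-\mathbb E[\xi_j|\mathcal F_{t-\ell_j}]\big)$$
form a martingale. Burkholder's inequality gives $\mathbb E[\max_{i\le n}M_i^4|\mathcal F_s]\le Cn^2$. Splitting into blocks $2^k\le n<2^{k+1}$, we get
$$\mathbb E\Big[\sup_n(M_n-n)\,\Big|\,\mathcal F_s\Big]\le\sum_{k\ge0}2^{-3k}\,\mathbb E\Big[\max_{i\le2^{k+1}}M_i^4\,\Big|\,\mathcal F_s\Big]\le C.$$
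Since $Q_t\le1+\sum_{j<j_0}\xi_j+\sup_n(M_n-n)$, this proves (2.2).

By continuity of $\theta$, $\zeta_k:=2^{k/2}o_t(\ell_k)\le\sum_{i\ge0}2^{-i/2}\xi_{k+i}$. Also $\sum_{j<n}\xi_j\le(c+1)n+Q_t$. Therefore
$$\sum_{k<n}(1+\zeta_k)\le C(n+Q_t).$$
Take $n=\lceil2\log_2^+(1/\delta)\rceil$, so that $2^{-n/2}\le\delta$. The left side of (2.3) is at most
$$C\sum_k\min(2^{-k/2},\delta)(1+\zeta_k)\le C\delta(n+Q_t)+C\sum_{k\ge n}2^{-k/2}(k+Q_t)\le C\delta(n+Q_t).$$
Finally, $o_t(\ell_k)\le(Ko_t(\ell_k))^{1/2}\le C2^{-k/4}(k+Q_t)^{1/2}$. Summing over $k$ gives (2.4). ∎

### 2.3 The corrector

Let $\mathcal C=C([0,T];E)$, with the uniform metric $d_\infty$. For $\eta\in\mathcal C$ let $\eta^\kappa=\eta_{\cdot\wedge\kappa}$ be the stopped path. Throughout, $\ell=r-t$, and $\int_{t+\varepsilon}^T$ is zero if $t+\varepsilon\ge T$.

**The kernel.** Let $G(A,z)$ be the centred Gaussian density with covariance $A$. Take $\chi\in C_c^\infty(B(0,\rho))$ equal to $1$ near $0$. For $\lambda\ge1$, $y\in S_{4\rho}$ and $e\in E$, put
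$$\Gamma^{y,e}_{t,r}(z)=\exp(-\lambda\ell)\,\chi(z)\,G\Big(\int_t^ra(s,y,e)\,ds,\ z\Big).$$
Let $\gamma_\ell(z)=\ell^{-d/2}\exp(-c|z|^2/\ell)$, with $c>0$ small. Differentiating the Gaussian in $z$ and in $A$ gives, with constants independent of $\lambda$,
$$
\begin{aligned}
|\nabla^k\Gamma^{y,e}_{t,r}|&\le C_k\exp(-\lambda\ell)\,\ell^{-k/2}\gamma_\ell,\\
|\nabla^k(\Gamma^{y,e}_{t,r}-\Gamma^{y',e'}_{t,r})|&\le C_k\exp(-\lambda\ell)\,\ell^{-k/2}\gamma_\ell\,\big(|y-y'|+d_E(e,e')\big).
\end{aligned}\tag{2.5}
$$

For a function of $(t,x,\eta)$, let $\|\cdot\|_*$ be its supremum norm plus its Lipschitz constant in $\eta$. Let $\mathcal G$ be the Banach space of Borel $\mathbb R^d$-valued $g$ with $\|g\|_*<\infty$ that vanish for $x\notin S$ and are non-anticipative, meaning $g(t,x,\eta)=g(t,x,\eta^t)$. For $g\in\mathcal G$ set
$$P_{t,r}(x,\eta)=\int_S\Gamma^{y,\eta_T}_{t,r}(x-y)\,g(r,y,\eta)\,dy.$$
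This function is supported in $x\in S_\rho$. By (2.5),
$$
\begin{aligned}
|\nabla^kP_{t,r}(x,\eta)|&\le C_k\exp(-\lambda\ell)\,\ell^{-k/2}\|g\|_*,\\
|\nabla^kP_{t,r}(x,\eta)-\nabla^kP_{t,r}(x,\eta')|&\le C_k\exp(-\lambda\ell)\,\ell^{-k/2}\|g\|_*\,d_\infty(\eta,\eta').
\end{aligned}\tag{2.6}
$$

**Definition of the corrector.** Fix a smooth probability density $\phi$ compactly supported in $(0,1)$, and put $\psi_{t,r}(\kappa)=\ell^{-1}\phi((t-\kappa)/\ell)$. This is a probability density on $[t-\ell,t]$, with
$$\int\partial_t\psi_{t,r}\,d\kappa=0,\qquad\int|\partial_t\psi_{t,r}|\,d\kappa\le C/\ell.\tag{2.7}$$
For $\varepsilon\ge0$ define
$$u^\varepsilon(t,x,\eta)=\int_{t+\varepsilon}^T\!\int\psi_{t,r}(\kappa)\,P_{t,r}(x,\eta^\kappa)\,d\kappa\,dr.$$
It is non-anticipative. By (2.6),
$$\|\nabla u^\varepsilon\|_*\le C\lambda^{-1/2}\|g\|_*,\qquad|\nabla u^\varepsilon-\nabla u^0|\le C\sqrt\varepsilon\,\|g\|_*.$$
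For large $\lambda$, the affine map $g\mapsto(I+\nabla u^0)\,b_0(t,x,\eta_t)$ is thus a $\frac12$-contraction of $\mathcal G$. Its fixed point has norm bounded independently of $\lambda$. We fix a large constant $\lambda$ and this fixed point $g$, so that
$$g=(I+\nabla u^0)\,b_0(t,x,\eta_t),\qquad\|g\|_*\le C,\qquad\|\nabla u^\varepsilon\|\le\tfrac12.\tag{2.8}$$
From now on $\varepsilon>0$, and no constant depends on $\varepsilon$.

**The parametrix error.** Define
$$F_{t,r}(x,\eta)=\big(\partial_t+\tfrac12a(t,x,\eta_T):\nabla^2\big)P_{t,r}(x,\eta).$$
The Gaussian factor in $\Gamma^{y,e}_{t,r}$ satisfies $\partial_tG=-\frac12a(t,y,e):\nabla^2G$; we always use this version of its time derivative. Hence
$$F_{t,r}(x,\eta)=\int_S\Big[\tilde\Gamma^{y,\eta_T}_{t,r}+\tfrac12\big(a(t,x,\eta_T)-a(t,y,\eta_T)\big):\nabla^2\Gamma^{y,\eta_T}_{t,r}\Big](x-y)\,g(r,y,\eta)\,dy,$$
where
$$\tilde\Gamma^{y,e}_{t,r}=\lambda\Gamma^{y,e}_{t,r}+\exp(-\lambda\ell)\big(\langle a(t,y,e)\nabla\chi,\nabla G\rangle+\tfrac12G\,a(t,y,e):\nabla^2\chi\big).$$
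The kernel $\tilde\Gamma$ satisfies (2.5) with an extra factor $C\ell^{-1/2}$. Since $a$ is Lipschitz on $S_{4\rho}$, it follows that
$$|F_{t,r}|\le C\ell^{-1/2},\qquad\operatorname{Lip}_xF_{t,r}\le C\ell^{-1},\qquad|F_{t,r}(x,\eta)-F_{t,r}(x,\eta')|\le C\ell^{-3/4}d_\infty(\eta,\eta')^{1/2}.\tag{2.9}$$
For the last bound we used that $d_\infty\le K$ and that, for $x,y\in S_{4\rho}$,
$$\|a(t,x,e)-a(t,y,e)-a(t,x,e')+a(t,y,e')\|\le C\min\big(|x-y|,d_E(e,e')\big)\le C|x-y|^{1/2}d_E(e,e')^{1/2}.$$

**Lemma 2.5.** *There are non-anticipative functions $R^\varepsilon,r^\varepsilon$, zero for $x\notin S_\rho$, such that*
$$\partial_tu^\varepsilon+\tfrac12a(t,x,\eta_t):\nabla^2u^\varepsilon+(I+\nabla u^\varepsilon)\,b_0(t,x,\eta_t)=R^\varepsilon+r^\varepsilon.\tag{2.10}$$
*We have $\|r^\varepsilon\|_*\le C$, and $r^\varepsilon(\cdot,\cdot,\eta)\to0$ in $L^1_{\rm loc}$ as $\varepsilon\to0$, for every $\eta$. If $\theta$ is regular, then*
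$$|R^\varepsilon(t,x,\theta)-R^\varepsilon(t,y,\theta)|\le C|x-y|\Big(\log^+\frac1{|x-y|}+Q_t\Big).\tag{2.11}$$

*Proof.* The function $u^\varepsilon$ is smooth in $x$, and it and its $x$-derivatives are Lipschitz in $t$. Differentiate in $t$ and use (2.7). This gives (2.10) with
$$r^\varepsilon=(I+\nabla u^\varepsilon)b_0-g^\varepsilon,\qquad g^\varepsilon=1_{\{t+\varepsilon<T\}}\int\psi_{t,t+\varepsilon}(\kappa)P_{t,t+\varepsilon}(x,\eta^\kappa)\,d\kappa,$$
and with $R^\varepsilon=\int_{t+\varepsilon}^TR_{t,r}\,dr$, where
$$
\begin{aligned}
R_{t,r}={}&\int\partial_t\psi_{t,r}(\kappa)\big[P_{t,r}(x,\eta^\kappa)-P_{t,r}(x,\eta^t)\big]d\kappa\\
&+\int\psi_{t,r}(\kappa)\Big[F_{t,r}(x,\eta^\kappa)+\tfrac12\big(a(t,x,\eta_t)-a(t,x,\eta_\kappa)\big):\nabla^2P_{t,r}(x,\eta^\kappa)\Big]d\kappa.
\end{aligned}
$$
Take $\eta=\theta$. For $\kappa\in[t-\ell,t]$ we have $d_\infty(\theta^\kappa,\theta^t)\le o_t(\ell)$. Thus (2.6), (2.7) and (2.9) give
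$$|R_{t,r}|\le C\ell^{-1/2}\big(1+\ell^{-1/2}o_t(\ell)\big),\qquad\operatorname{Lip}_xR_{t,r}\le C\ell^{-1}\big(1+\ell^{-1/2}o_t(\ell)\big).$$
Now (2.11) follows from (2.3).

The bound on $\|r^\varepsilon\|_*$ follows from (2.6). By (2.8), $r^\varepsilon=g-g^\varepsilon+O(\sqrt\varepsilon)$. Fix $\eta$, and let $x\in S_\rho$ and $t+\varepsilon<T$. By (2.5) and the non-anticipativity of $g$,
$$g^\varepsilon(t,x,\eta)=\int\Gamma^{x,\eta_t}_{t,t+\varepsilon}(z)\,g(t+\varepsilon,x-z,\eta)\,dz+O\big(\sqrt\varepsilon+\operatorname{osc}(\eta;[t-\varepsilon,t+\varepsilon])\big).$$
The kernel is bounded by $C\gamma_\varepsilon$, and its mass tends to $1$ uniformly. Continuity of translations in $L^1_{\rm loc}$ gives $g^\varepsilon\to g$. ∎

### 2.4 Second derivatives of the corrector

Let $v(t,x,\eta)=\int_{t+\varepsilon}^TP_{t,r}(x,\eta)\,dr$ and $H=\nabla^2v$. If $\theta$ is regular, (2.6) and (2.4) give
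$$|\nabla^2u^\varepsilon(t,x,\theta)-H(t,x,\theta^t)|\le CQ_t^{1/2}.\tag{2.12}$$

**Lemma 2.6.** *Let $\theta$ be regular, and let $V$ be an approximate solution up to $\tau$ in any environment. Put*
$$J^V_t=1_{\{t<\tau,\ V_t\in S_{2\rho}\}}\big(\mathcal MH(t,\cdot,\theta^t)(V_t)\big)^2.$$
*Then $\mathbb E[\int_s^{s+\Delta}J^V_t\,dt\,|\,\mathcal F_s]\le C\Delta^{3/4}$ whenever $s+\Delta\le T$.*

*Proof.* Let $q=8(d+1)$. We first show that, for deterministic paths,
$$[H(\cdot,\cdot,\eta)]_q\le C,\qquad[H(\cdot,\cdot,\eta)-H(\cdot,\cdot,\eta')]_q\le Cd_\infty(\eta,\eta')^{1/2}.\tag{2.13}$$
We have $v(T)=0$ and
$$\partial_tv+\tfrac12a(t,x,\eta_T):\nabla^2v=f:=-1_{\{t+\varepsilon<T\}}P_{t,t+\varepsilon}+\int_{t+\varepsilon}^TF_{t,r}\,dr.$$
By (2.6) and (2.9), the functions $v,\nabla v,f$ are bounded and $\frac12$-Hölder in $\eta$, uniformly in $(t,x,\varepsilon)$.

For $z\in S_\rho$, multiply $v$ by a cutoff equal to $1$ on $B(z,\rho)$ and supported in $B(z,2\rho)$. Apply (L) with $A(t,x)=\frac12a(t,\pi x,\eta_T)$, where $\pi$ is the projection onto $\bar B(z,2\rho)$. Since $v$ is supported in $S_\rho$, this proves the first bound in (2.13). The difference $v(\eta)-v(\eta')$ solves the same equation with right side
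$$f(\eta)-f(\eta')-\tfrac12\big(a(t,x,\eta_T)-a(t,x,\eta'_T)\big):H(\eta').$$
The same argument then gives the second bound.

Next, let $I$ be an interval with left endpoint $s'$, and let $k\ge0$ be an $\mathcal F_{s'}$-measurable random function. Hölder's inequality and Lemma 2.2, applied to $k^8$, give
$$\mathbb E\Big[\int_I1_{\{t<\tau,\ V_t\in S_{2\rho}\}}k(t,V_t)^2dt\,\Big|\,\mathcal F_{s'}\Big]\le C|I|^{3/4}[k]_q^2.\tag{2.14}$$

For $t\in[s,s+\Delta)$ let $t_j$ be the largest point of $s+\Delta2^{-j}\mathbb Z$ not exceeding $t$. Since $\varepsilon>0$, (2.6) shows that the following series converges uniformly in $x$:
$$H(t,\cdot,\theta^t)=H(t,\cdot,\theta^s)+\sum_{j\ge1}\big(H(t,\cdot,\theta^{t_j})-H(t,\cdot,\theta^{t_{j-1}})\big).$$
Apply $\mathcal M$ to each term. By (2.13), (2.14) and (M), the first term has squared conditional $L^2$ norm at most $C\Delta^{3/4}$.

On each of the $2^j$ dyadic intervals $I$ of length $\Delta2^{-j}$, the times $t_j$ and $t_{j-1}$ are constant. There the maximal function $k$ of the $j$-th term is $\mathcal F_{t_j}$-measurable, and
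$$\mathbb E\big[[k]_q^2\,\big|\,\mathcal F_s\big]\le C\,\mathbb E\big[\operatorname{osc}(\theta;[t_{j-1},t_j])\,\big|\,\mathcal F_s\big]\le C|I|^{1/2}.$$
By (2.14), the $j$-th term has squared conditional $L^2$ norm at most $C2^j(\Delta2^{-j})^{5/4}=C\Delta^{5/4}2^{-j/4}$. Minkowski's inequality finishes the proof. ∎

### 2.5 Proof of Theorem 2.1

Write $u(t,x)=u^\varepsilon(t,x,\theta)$, and evaluate $R^\varepsilon,r^\varepsilon$ at $\eta=\theta$. Put
$$Z=X-Y,\qquad\tilde Z=Z+u(t,X)-u(t,Y),\qquad D_t=d_E(\theta_t,\theta'_t),\qquad J=Q+J^X+J^Y.$$
Then $\frac12|Z|\le|\tilde Z|\le\frac32|Z|$ and $J\ge1$. By (2.2) and Lemma 2.6,
$$\mathbb E\Big[\int_s^{s+\Delta}J_t\,dt\,\Big|\,\mathcal F_s\Big]\le C\Delta^{1/2}.\tag{2.15}$$

We work on $\{t<\tau\}$ and suppress $t$. We claim that
$$|\nabla u(X)-\nabla u(Y)|\le CJ^{1/2}|Z|,\qquad|\nabla^2u(Y)|\le CJ^{1/2}.\tag{2.16}$$
The second bound follows from (2.12). The first is trivial if $|Z|\ge\rho$ or if neither point is in $S_\rho$. Otherwise both points are in $S_{2\rho}$, and it follows from (M) and (2.12).

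**The equation for $\tilde Z$.** The field $u$ is adapted, smooth in $x$ and absolutely continuous in $t$. Its time derivative is bounded and Lipschitz in $x$. So Itô's formula applies, with no cross-variation term from $u$. By (2.10), $d\tilde Z=B\,dt+\Sigma\,dW$, where
$$\Sigma=(I+\nabla u(X))\sigma(X,\theta)-(I+\nabla u(Y))\sigma(Y,\theta')$$
and
$$
\begin{aligned}
B={}&\big[(I+\nabla u(X))b_1(X,\theta)-(I+\nabla u(Y))b_1(Y,\theta')\big]+R^\varepsilon(X)-R^\varepsilon(Y)\\
&+(I+\nabla u(Y))\big(b_0(Y,\theta)-b_0(Y,\theta')\big)+\tfrac12\big(a(Y,\theta)-a(Y,\theta')\big):\nabla^2u(Y)\\
&+r^\varepsilon(X)-r^\varepsilon(Y)+(I+\nabla u(X))h-(I+\nabla u(Y))h'.
\end{aligned}
$$
Call the bracket $B_1$. If neither point is in $S_\rho$, the corrector and its gradient vanish at both. Then (H1) gives $\langle\tilde Z,B_1\rangle+\|\Sigma\|^2\le C(|Z|^2+D^2)$.

Suppose instead that $X\in S_\rho$; the case $Y\in S_\rho$ is symmetric. Then $b_1(X,\theta)$ and $\sigma(X,\theta)$ are bounded. Moreover,
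$$|b_1(X,\theta)-b_1(Y,\theta')|\le C(|Z|+D),$$
by (H3) if $|Z|<\rho$, and by the growth bound in (H1) otherwise. With (2.16) this gives $|B_1|+\|\Sigma\|\le C(J^{1/2}|Z|+D)$.

The second line of $B$ is bounded by $CJ^{1/2}D$. Put $U=D+|h|+|h'|+|r^\varepsilon(X)|+|r^\varepsilon(Y)|$. Using (2.11), we obtain in all cases
$$\langle\tilde Z,B\rangle\le c_0|\tilde Z|^2\log^+\frac1{|\tilde Z|}+C(J|\tilde Z|^2+U^2),\qquad\|\Sigma\|^2\le C(J|\tilde Z|^2+U^2).$$
This defines the constant $c_0$.

**Removing the logarithm.** Let $\hat Z=w\tilde Z$. Since $\dot w=-c_0w\log w$, its drift is $\hat B=wB-c_0(\log w)\hat Z$. We have $\log^+(1/|\tilde Z|)-\log w\le\log^+(1/|\hat Z|)$, and $z^2\log^+(1/z)\le1$ for $z\geq 0$. Hence
$$\langle\hat Z,\hat B\rangle\le C\big(1+J|\hat Z|^2+w^2U^2\big).$$
Put $L=1+J|\hat Z|^p+w^pU^p$. Itô's formula and Young's inequality give
$$d|\hat Z|^p\le C_pL\,dt+dM,\qquad d\langle M\rangle\le C_p|\hat Z|^pL\,dt,$$
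for a continuous local martingale $M$.

**Removing $J$.** We may assume $\mathbb E|Z_0|^p<\infty$. We may also stop when $|Z|\ge n$ and let $n\to\infty$ at the end. Then $Z^*_t=\sup_{s\le r\le t}|\hat Z_{r\wedge\tau}|^p$ is integrable. The Burkholder–Davis–Gundy (BDG) and Young inequalities give
$$\mathbb EZ^*_{s+\Delta}\le C_p\Big(\mathbb EZ^*_s+\mathbb E\int_s^{s+\Delta}J_tZ^*_t\,dt+1+\mathbb E\int_0^\tau w^pU^p\,dt\Big).$$
The process $Z^*$ is continuous, adapted and increasing. Integration by parts, optional projection and (2.15) give
$$\mathbb E\int_s^{s+\Delta}J_tZ^*_t\,dt=\mathbb E\Big[Z^*_s\int_s^{s+\Delta}J_r\,dr\Big]+\mathbb E\int_s^{s+\Delta}\mathbb E\Big[\int_t^{s+\Delta}J_r\,dr\,\Big|\,\mathcal F_t\Big]dZ^*_t\le C\Delta^{1/2}\,\mathbb EZ^*_{s+\Delta}.$$
For a small constant $\Delta=\Delta_p$ this term is absorbed. Iterating over $[0,T]$ yields
$$\mathbb E\sup_{t\le\tau}w_t^p|Z_t|^p\le C_p\Big(1+w_0^p\,\mathbb E|Z_0|^p+\mathbb E\int_0^\tau w^pU^p\,dt\Big).$$
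Finally let $\varepsilon\to0$. The terms containing the uniformly bounded functions $r^\varepsilon$ vanish by Lemmas 2.5 and 2.3, applied with $E'=\mathcal C$ and $\vartheta_t\equiv\theta$. ∎

## 3. Proof of Theorem 1.1 and Corollary 1.2

An *approximate family* is defined like a solution of (1.1), but with an additional jointly measurable progressive drift $h^x$ satisfying $|h_t^x|\le2K(1+\|\Lambda_t\|_2)$. For $N>\|\mu\|_2$ let $\tau_N=\inf\{t:\|\Lambda_t\|_2\ge N\}$.

For a family of random variables $F^x$, put $\langle F\rangle=\int\mathbb E^1F^x\,\mu(dx)$. For $p\ge2$, the Minkowski and Jensen inequalities give
$$\big\|\langle|F|^2\rangle^{1/2}\big\|_{L^p}\le\Big(\int\|F^x\|_{L^p}^2\,\mu(dx)\Big)^{1/2}.\tag{3.1}$$

**Step 1: moments.** For an approximate family put $\varphi(t)=\|\sup_{s\le t\wedge\tau_N}\|\Lambda_s\|_2\|_{L^p}$. Linear growth, BDG and Gronwall's lemma give
$$\Big\|\sup_{s\le t\wedge\tau_N}|X^x_s|\Big\|_{L^p}\le C\Big(1+|x|+\Big(\int_0^t\varphi^p\Big)^{1/p}\Big),$$
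with $C$ independent of $N$. Apply (3.1), then Gronwall's lemma, and let $N\to\infty$. Thus (1.3) holds for every approximate family. In particular,
$$\mathbb P(\tau_N\le T)\le C(1+\|\mu\|_2^2)N^{-2}.\tag{3.2}$$

**Step 2: the stopped conditional law is a regular environment.** Let $\tau\le T\wedge\tau_N$ be an $(\mathcal F^0_t)$-stopping time. The process $\theta=\Lambda_{\cdot\wedge\tau}$ takes values in $E=\{\nu:\|\nu\|_2\le N\}$. For $s<t$ put
$$O^x=\sup_{r\in[s,t]}|X^x_{r\wedge\tau}-X^x_{s\wedge\tau}|,\qquad A^x=1+|X^x_{s\wedge\tau}|.$$
By linear growth, $\mathbb E[(O^x)^4|\mathcal F_s]\le C_N(A^x)^4(t-s)^2$. Also $\langle A^2\rangle\le2+2N^2$. By Cauchy–Schwarz,
$$\operatorname{osc}(\theta;[s,t])^4\le16\langle O^2\rangle^2\le16\langle A^2\rangle\langle O^4/A^2\rangle.$$
Hence $\mathbb E[\operatorname{osc}(\theta;[s,t])^4|\mathcal F^0_s]\le C_N(t-s)^2$. For random variables on $\Omega^0$, conditioning on $\mathcal F^0_s$ and on $\mathcal F_s$ agree. So Section 2 applies, with $K$ replaced by a constant depending on $N$.

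**Step 3: stability and uniqueness.** Let $(X,\Lambda,h)$ and $(Y,\Lambda',h')$ be approximate families starting from $\mu$ and $\nu$. Let $\tau=T\wedge\tau_N\wedge\tau'_N$. Put $\mathfrak e(x)=(\mathbb E\int_0^\tau|h^x|^pdt)^{1/p}$, define $\mathfrak e'$ likewise, and set
$$\delta=|x-y|+\mathcal W_2(\mu,\nu)+\mathfrak e(x)+\mathfrak e'(y)+\|\mathfrak e\|_{L^2(\mu)}+\|\mathfrak e'\|_{L^2(\nu)}.$$
We claim that if $\delta\le1$, then with $\alpha=\exp(-c_0T)$,
$$\Big\|\sup_{t\le\tau}\big(|X^x_t-Y^y_t|+\mathcal W_2(\Lambda_t,\Lambda'_t)\big)\Big\|_{L^p}\le C_{p,T,N}\,\delta^\alpha.\tag{3.3}$$

Choose $w_0\ge1$ with $w_0\delta\le1$. Let $\varphi(t)=\|\sup_{s\le t\wedge\tau}w_s\mathcal W_2(\Lambda_s,\Lambda'_s)\|_{L^p}$, which is finite. For all $x',y'$, Theorem 2.1 gives
$$\Big\|\sup_{s\le t\wedge\tau}w_s|X^{x'}_s-Y^{y'}_s|\Big\|_{L^p}\le C\Big(1+w_0\big(|x'-y'|+\mathfrak e(x')+\mathfrak e'(y')\big)+\Big(\int_0^t\varphi^p\Big)^{1/p}\Big).$$
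If $\pi$ is an optimal coupling of $\mu$ and $\nu$, then
$$\mathcal W_2(\Lambda_s,\Lambda_s')^2\le\int\mathbb E^1|X_s^{x'}-Y_s^{y'}|^2\,\pi(dx',dy').$$
Using (3.1) with $\pi$ in place of $\mu$, we get $\varphi(t)^p\le C(1+\int_0^t\varphi^p)$. So $\varphi\le C$.

Now take $(x',y')=(x,y)$ and use $w_s\ge w_0^\alpha$. The left side of (3.3) is at most $Cw_0^{-\alpha}$. Take $w_0=1/\delta$, or let $w_0\to\infty$ if $\delta=0$. This proves (3.3), and with it uniqueness and assertion 2.

**Step 4: existence.** Let $b_0^n$ be the mollification of $b_0$ in $x$ at scale $1/n<\rho$. Put $b^n=b_1+b_0^n$ and $f_n=b_0^n-b_0$. The coefficients $(b^n,\sigma)$ are continuous, monotone and of linear growth.

For these coefficients (1.1) has a solution $(X^{n,x},\Lambda^n)$, by the usual Picard iteration [W, KNRS]. Indeed, given a square-integrable continuous $(\mathcal F^0_t)$-adapted $\Lambda$, the monotone SDE for $X^x$ is uniquely solvable [LR, Theorem 3.1.1]. The last formula in (1.1) then defines a new process $\mathcal T\Lambda$ of the same kind. Itô's formula, BDG and Gronwall's lemma give
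$$\mathbb E\sup_{s\le t}\mathcal W_2(\mathcal T\Lambda_s,\mathcal T\Lambda'_s)^2\le C_n\int_0^t\mathbb E\,\mathcal W_2(\Lambda_s,\Lambda'_s)^2ds,$$
so $\mathcal T$ has a fixed point. The resulting solution is an approximate family for $b$, with error $f_n(t,X^{n,x}_t,\Lambda^n_t)$.

Consider all approximate families whose initial measure lies in a fixed compact subset of $\mathcal P_2$. By (1.3) with $p=2$ and $p=4$,
$$\mathbb E\sup_{t\le T}\int_{|z|>R}|z|^2\Lambda_t(dz)\le C\int\min\big(1+|x|^2,\,R^{-2}(1+|x|^4)\big)\mu(dx).$$
The right side tends to $0$ uniformly as $R\to\infty$. Sets of measures with uniformly integrable second moments are relatively compact in $\mathcal P_2$. So the laws of $\Lambda_{t\wedge\tau_N}$ are tight.

Apply Lemma 2.3 to $f_k$, and remove the stopping by (1.3) and (3.2). This gives
$$\mathbb E\int_0^T|f_k(t,X^x_t,\Lambda_t)|^2dt\longrightarrow0\qquad(k\to\infty),\tag{3.4}$$
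uniformly over these families and over $x$ in bounded sets. The left side is bounded uniformly in $x$, so its $\mu$-integral also tends to $0$ uniformly.

By (3.2)–(3.4), $(X^{n,x},\Lambda^n)$ is Cauchy in probability, uniformly on $[0,T]$, for every $x$ and $T$. By (1.3) it converges in $L^2$. Let $(X^x,\Lambda)$ be a jointly measurable version of the limit. Dominated convergence shows that $\Lambda_t=\int\mathbb P^1(X^x_t\in\cdot)\,\mu(dx)$.

The terms containing $b_1$ and $\sigma$ converge by continuity. Therefore $\int_0^\cdot b_0^n(t,X^{n,x}_t,\Lambda^n_t)dt$ converges as well. Its limit is absolutely continuous, with derivative bounded by $K(1+\|\Lambda_t\|_2)$. So $X$ is itself an approximate family, and (3.4) applies to it. Write
$$b_0^n(X^n,\Lambda^n)-b_0(X,\Lambda)=(f_n-f_k)(X^n,\Lambda^n)+\big[b_0^k(X^n,\Lambda^n)-b_0^k(X,\Lambda)\big]+f_k(X,\Lambda).$$
Let $n\to\infty$ and then $k\to\infty$. The left side tends to $0$ in $L^2(dt\otimes\mathbb P)$, so $X$ solves (1.1).

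Assertion 2 with $\mu=\nu$ and $\alpha p>d$, together with Kolmogorov's criterion, gives a continuous version of $x\mapsto X^x_{\cdot\wedge\tau_N}\in C([0,T];\mathbb R^d)$. Letting $N,T\to\infty$ completes the proof of assertion 1.

**Step 5: assertion 3.** The construction can be carried out with $(\mathcal F^1_t)$ replaced by the filtration of $W^1$. So the field $(X^{x,\mu})_x$, the noise and the coefficients are jointly independent of $\xi$. By Fubini's theorem, $X=X^{\xi,\mu}$ solves (1.2).

Let $(Y,\Lambda')$ be another solution, and let $\tau=T\wedge\tau_N\wedge\tau_N'$. Put $\varphi(t)=\mathbb E[1_{\{t\le\tau\}}w_t^2\mathcal W_2(\Lambda_t,\Lambda'_t)^2]$. Since $\tau$ depends only on $\omega^0$, Theorem 2.1 gives
$$\varphi(t)\le\mathbb E\sup_{s\le t\wedge\tau}w_s^2|X_s-Y_s|^2\le C\Big(1+\int_0^t\varphi\Big).$$
Apply Gronwall's lemma, let $w_0\to\infty$, and then let $N\to\infty$. We obtain $X=Y$.

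**Step 6: assertion 4.** For $(b^n,\sigma)$ this assertion is [W, Theorem 2.1(2),(3)]. Let $\Pi^n_{s,t}$ and $\Pi_{s,t}$ be the transition operators defined by solving the respective equations from time $s$. By (3.2)–(3.4), for bounded continuous $F$,
$$\Pi^n_{s,t}F(x_n,\mu_n)\to\Pi_{s,t}F(x,\mu)\quad\text{whenever }(x_n,\mu_n)\to(x,\mu).$$
For a finite stopping time $\tau$ and $A\in\mathcal F_\tau$, we may therefore pass to the limit in
$$\mathbb E\big[1_AF(X^{n,x}_{\tau+t},\Lambda^n_{\tau+t})\big]=\mathbb E\big[1_A\,\Pi^n_{\tau,\tau+t}F(X^{n,x}_\tau,\Lambda^n_\tau)\big].$$
This proves the strong Markov property of $(X^x,\Lambda)$. Taking $F$ independent of $x$ gives that of $\Lambda$.

By Step 4, the coefficients $b^n,\sigma$ evaluated along $(X^{n,x},\Lambda^n)$ converge in $L^2(dt\otimes\mu\otimes\mathbb P)$ to $b,\sigma$ evaluated along $(X^x,\Lambda)$. Write the integrals in the generators as $\mu$-integrals over starting points. Since the derivatives of $f$ are bounded and continuous, the martingales for $b^n$ converge in $L^1$ to the stated process. ∎

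**Proof of Corollary 1.2.** Fix $T$. Let $\beta(t,\cdot)$ be the mollification of $b(t,\cdot,\delta_0)$ at scale $1$. All its $x$-derivatives of order at least one are bounded, and $|b-\beta|\le C(1+\|\mu\|_2)$.

Let $\Phi_t$ be the flow of $\beta$ and $\Psi_t=\Phi_t^{-1}$. On $[0,T]$, both have bounded derivatives of orders one to three, and $\partial_t\Psi=-\nabla\Psi\,\beta$. By Itô's formula, $X$ solves (1.1) or (1.2) if and only if $\Psi_t(X_t)$ solves it with the coefficients
$$\tilde b=\nabla\Psi\,(b-\beta)+\tfrac12a:\nabla^2\Psi,\qquad\tilde\sigma=\nabla\Psi\,\sigma,$$
evaluated at $(t,\Phi_t(x),\mu\circ\Phi_t^{-1})$. On $[0,T]$ these satisfy (H) with $S=\mathbb R^d$ and $b_1=0$. The maps $\Psi_t$ are uniformly bi-Lipschitz and $\Psi_t(0)$ is bounded, so assertions 1–3 transfer back. ∎

## 4. Proof of Proposition 1.3

We use the fact that additive common noise does not act on the variance, an observation also used in the appendix of [CJ]. Let $\bar\mu$ and $s(\mu)$ be the mean and standard deviation of $\mu$. Both are $1$-Lipschitz for $\mathcal W_2$. Put
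$$b(x,\mu)=\tanh(x-\bar\mu)\,f(|s(\mu)-1|).$$
The function $f$ is subadditive and $f(r)\ge f(1)\min(r,1)$, so $b$ has the stated regularity.

Take $\mu=\frac12(\delta_{-1}+\delta_1)$. Since $\int_0^1dr/f(r)<\infty$, the problem
$$\dot y=\tanh(1+y)f(y),\qquad y_0=0,$$
has both the zero solution and a solution that is positive for $t>0$. For either one, let $z^x$ solve $\dot z=\tanh(z)f(y_t)$ with $z_0=x$. Then $z_t^{\pm1}=\pm(1+y_t)$.

For $X^x_t=z^x_t+W_t$, the measure $\Lambda_t$ has mean $W_t$ and standard deviation $1+y_t$. Hence $X$ solves (1.1). The two choices of $y$ give different laws. ∎

## 5. Proof of Theorem 1.4

We use the following facts from [CJ, Theorem 2.2, its proof, and Lemma 2.3]. Let $\bar\mu$ be the mean of $\mu$. There is a Borel non-anticipative functional $\mathcal Y(t,x,z)$ of continuous paths $z$ satisfying
$$\mathcal Y(t,x,z)=x-\bar\mu+\int_0^t\Big(b(\mathcal Y(s,x,z)+z_s,z_s)-\int b(\mathcal Y(s,y,z)+z_s,z_s)\,\mu(dy)\Big)ds.$$
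Weak solutions exist. Each satisfies $X_t=M_t+\mathcal Y(t,X_0,M)$ and
$$M_t=\bar\mu+\int_0^t\!\!\int b(\mathcal Y(s,y,M)+M_s,M_s)\,\mu(dy)\,ds+\sigma_0W^0_t.\tag{5.1}$$
By the Yamada–Watanabe theorem, it suffices to prove pathwise uniqueness for the path-dependent SDE (5.1).

Let $M$ solve (5.1). Put $\Xi^x_t=M_t+\mathcal Y(t,x,M)$ and $\Lambda_t=\mu\circ(\Xi_t^\cdot)^{-1}$. Then
$$d\Xi^x=b(\Xi^x,M)\,dt+\sigma_0\,dW^0,\qquad\Xi^x_0=x,\qquad M_t=\int\Xi_t^x\,\mu(dx).$$
Let $E=\mathbb R^d\times\mathcal P_1$, with the metric $1\wedge(|y-y'|+\mathcal W_1(\nu,\nu'))$. For every $y$ we have $|\Xi^y_t-\Xi^y_s|\le\|b\|_\infty|t-s|+\sigma_0|W^0_t-W^0_s|$. So $\theta=(\Xi^x,\Lambda)$ is a regular environment, with a constant independent of $x$.

Enlarge the probability space by an independent $d$-dimensional Brownian motion $B$. The process $(M,\Xi^x+B)$ in $\mathbb R^{2d}$ has the non-degenerate additive noise $(\sigma_0W^0,\sigma_0W^0+B)$. It solves an SDE in the environment $\theta$ with drift
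$$b_0\big((z,z'),(y,\nu)\big)=\Big(\int b(y',z)\,\nu(dy'),\ b(y,z)\Big).$$
This drift is bounded, Borel and Lipschitz in $(y,\nu)$. So Theorem 2.1 applies, with $S=\mathbb R^{2d}$ and $b_1=0$.

Let $M'$ be a second solution driven by the same $W^0$. Define $\Xi'$ and $\Lambda'$ from it, and use the same $B$, which then cancels in the difference. Put
$$\varphi(t)=\int\mathbb E\big[w_t^2|\Xi^x_t-\Xi'^x_t|^2\big]\,\mu(dx).$$
This is finite because $b$ is bounded. Apply Theorem 2.1 with $p=2$ and integrate in $x$. Since $\mathcal W_1(\Lambda_t,\Lambda'_t)^2\le\int|\Xi_t^x-\Xi_t'^x|^2\mu(dx)$, we get $\varphi(t)\le C(1+\int_0^t\varphi)$.

Hence $\mathbb E|M_t-M'_t|^2\le Cw_t^{-2}$. Letting $w_0\to\infty$ gives $M=M'$. ∎

## References

* [CD] R. Carmona, F. Delarue, *Probabilistic Theory of Mean Field Games with Applications II*, Springer, 2018.
* [CDL] G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna–Lions flow, *J. Reine Angew. Math.* 616 (2008).
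* [CJ] P. Cardaliaguet, B. Jourdain, Regularization of a mean-field SDE by an additive common noise: the conditional expectation case, arXiv:2605.11785 (2026).
* [D] A. A. Dorogovtsev, *Measure-valued Processes and Stochastic Flows*, De Gruyter, 2024.
* [FGP] F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, *Invent. Math.* 180 (2010).
* [G] M. Gerencsér, Regularisation by regular noise, *Stoch. Partial Differ. Equ. Anal. Comput.* 11 (2023).
* [HSS] W. Hammersley, D. Šiška, Ł. Szpruch, Weak existence and uniqueness for McKean–Vlasov SDEs with common noise, *Ann. Probab.* 49 (2021).
* [HW] X. Huang, F.-Y. Wang, Distribution dependent SDEs with singular coefficients, *Stochastic Process. Appl.* 129 (2019).
* [K1] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
* [K2] N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, *Comm. Partial Differential Equations* 32 (2007).
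* [KNRS] C. Kumar, Neelima, C. Reisinger, W. Stockinger, Well-posedness and tamed schemes for McKean–Vlasov equations with common noise, *Ann. Appl. Probab.* 32 (2022); arXiv:2006.00463.
* [LR] W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.
* [RZ] M. Röckner, X. Zhang, Well-posedness of distribution dependent SDEs with singular drifts, *Bernoulli* 27 (2021).
* [V] A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, *Mat. Sb.* 111 (1980).
* [W] F.-Y. Wang, Image dependent conditional McKean–Vlasov SDEs for measure-valued diffusion processes, *J. Evol. Equ.* 21 (2021).
* [XZ] X. Zhang, Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients, *Electron. J. Probab.* 16 (2011).
* [Zh] G. Zhao, SDEs with random and irregular coefficients, arXiv:2003.04436.
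* [Zv] A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, *Mat. Sb.* 93 (1974).
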